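\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\newcommand{\QS}{\mathbf{QStoch}}
\newcommand{\CP}{\mathbf{CPTP}}
\newcommand{\Aff}{\mathbf{Aff}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}

\title{Every Quasi-stochastic Representation of Quantum Theory\\ Factors Through the Minimal One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimal informationally complete POVMs embed the category of quantum channels into the category of quasi-stochastic matrices. The known converses to this statement assume that the representation is linear. We remove that assumption, and do not replace it by continuity or by the Born rule. Every functor from channels to quasi-stochastic matrices that preserves the trivial system factors through the minimal embedding, uniquely up to isomorphism. Using this we classify all strong monoidal representations. Apart from twists by discontinuous embeddings of $\R$ in $\C$, they are given by minimal informationally complete quasi-POVMs on $k$ copies of each system. We show that a representation can be made dagger preserving exactly when its negativity is bounded. Finally, we classify the convex representations and answer in the negative van de Wetering's question whether the nontrivial ones must be minimal.
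\end{abstract}

\section*{Introduction}
Dirac told the audience of his Bakerian lecture that ``negative energies and probabilities should not be considered as nonsense'' \cite{dirac}. Once they are admitted, quantum processes can be written as matrices of transition probabilities. In this paper we ask in how many ways this can be done, if all we require is that composing processes corresponds to multiplying matrices.

One way was given by van de Wetering \cite{wetering}. He showed that a family of minimal informationally complete (IC) POVMs yields a faithful, convex, strong monoidal functor $Q$ from the category $\CP$ of quantum channels to the category $\QS$ of quasi-stochastic matrices, and that different families yield isomorphic functors. He also proved that a convex representation is either trivial or faithful, and asked whether the faithful ones are always minimal.

The strongest converse that we know of is the structure theorem of Schmid, Selby, Pusey and Spekkens \cite{schmid}, which sharpens the description by frames due to Ferrie and Emerson \cite{ferrie}. It says that a quasi-probabilistic model of a tomographically local theory comes from a non-overcomplete frame, provided that it is linear, reproduces the outcome probabilities, and preserves sequential and parallel composition. Wagner et al.\ \cite{wagner} extended this to complex values, to infinite-dimensional targets and to maps that need not preserve identities. Functorial models on measurable spaces were studied by Gheorghiu and Heunen \cite{gheorghiu}.

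The converses in \cite{wetering,ferrie,schmid,wagner} all start by extending the representation linearly, and so they say nothing about a functor as simple as $\Phi\mapsto Q(\Phi)\otimes Q(\Phi)$. Here a \emph{representation} will be any functor $F:\CP\to\QS$ with $F(1)=1$. It need not be convex, continuous or even measurable. Our first result is that $Q$ is universal among all of these.

\begin{theorem*}
Every representation is naturally isomorphic to $G\circ Q$ for a functor $G:\QS\to\QS$, which is unique up to natural isomorphism. Every representation is trivial or faithful. A faithful one uses at least $n^2$ outcomes in dimension $n$, and it is either isomorphic to $Q$ or uses at least $2n^2-1$ outcomes for all large $n$.
\end{theorem*}

In particular, every representation extends to the Hermitian-preserving, trace-preserving maps that are not completely positive. The proof uses the fact that depolarising noise can be generated by a reversible interaction, and the analogous theorem for classical stochastic matrices is false.

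Our main result describes the representations that also respect parallel composition. Each field embedding $\sigma:\R\to\C$ gives a monoidal representation $Q_\sigma$ with $n^4$ outcomes, which we define in Section~\ref{sec:tensor}.

\begin{theorem*}
Every strong monoidal representation is naturally isomorphic to a product
\[Q^{\otimes a}\otimes Q_{\sigma_1}\otimes\dots\otimes Q_{\sigma_b}.\]
If it is symmetric the isomorphism can be chosen monoidal, and the factors are then unique. Furthermore:
\begin{enumerate}
\item If it is bounded on the states of a qubit, for instance because it sends them to probability distributions, then it is isomorphic to $Q^{\otimes k}$ for some $k\geq0$.
\item If it is nontrivial and preserves one proper mixture of two distinct states, then it is isomorphic to $Q$.
\end{enumerate}
\end{theorem*}

For quantum channels, the second item reaches the conclusion of \cite{schmid} from a single instance of convexity and with no hypothesis on outcome probabilities. The first item shows that without that instance the only freedom, short of unbounded negativity, is to describe $k$ copies of each system. The theorems of \cite{schmid,wagner} remain broader in another direction, since they apply to any tomographically local theory, while ours concern quantum theory and finite outcome sets.

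The other two structures considered in \cite{wetering} are the adjoint and convex combinations. We characterise their preservation as well.

\begin{theorem*}
A representation is isomorphic to a dagger preserving one if and only if it is bounded, and if and only if it is polynomial. The nontrivial convex representations are, up to isomorphism, the direct sums of $Q$ with $s\geq0$ copies of the action of channels on traceless matrices.
\end{theorem*}

Our main algebraic tool is the cross effect of Eilenberg and Mac Lane \cite{eml}. Tensor products twisted by field embeddings are familiar from the work of Borel and Tits on abstract homomorphisms \cite{boreltits}, and from the description of simple functors on additive categories by Djament, Touz\'e and Vespa \cite{dtv}, which is the closest result on the algebraic side. It does not apply directly, because $\CP$ is not additive and our functors are in general not semisimple.

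Section~\ref{sec:prelim} fixes notation. The first theorem is proved in Sections~\ref{sec:factor} and~\ref{sec:count}. Tensor products, adjoints and mixtures are treated in Sections~\ref{sec:tensor}, \ref{sec:adjoint} and~\ref{sec:convex}. The three longest proofs are given in the appendices.

\section{Preliminaries}\label{sec:prelim}
The objects of both $\CP$ and $\QS$ are the positive integers. A morphism $n\to m$ of $\CP$ is a channel, that is, a completely positive trace-preserving map $M_n\to M_m$. States are the channels $1\to n$. A morphism $n\to m$ of $\QS$ is a real $m\times n$ matrix whose columns each sum to $1$. Both categories are symmetric monoidal under the usual tensor product. We write $\Vect$ for the category of finite-dimensional real vector spaces.

\begin{definition}
A \emph{representation} is a functor $F:\CP\to\QS$ with $F(1)=1$. We write $N(n)$ for the number of outcomes it assigns to $n$. It is \emph{trivial} if for each $n$ all states on $n$ have the same image, \emph{positive} if it sends states to probability distributions, and \emph{convex} if it preserves convex combinations of channels.
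\end{definition}

It will be convenient to work without bases.

\begin{definition}
An object of $\Aff$ is a finite-dimensional real vector space $X$ with a nonzero linear functional $u$. Morphisms are linear maps $f$ with $u\circ f=u$, and $X\otimes Y$ carries the functional $u\otimes u$. A \emph{point} of $X$ is a vector with $u(x)=1$, or equivalently a morphism $\R\to X$.
\end{definition}

Every object has a basis of points, in which $u$ is the sum of the coordinates. Hence $\QS$ and $\Aff$ are equivalent as symmetric monoidal categories, and we pass freely between them.

We may also forget the functional in the target. If $F:\CP\to\Vect$ has $F(1)=\R$, then $F(\tr)$ is a nonzero functional on $F(n)$ that is preserved by all $F(\Phi)$. A natural isomorphism between two such functors can be rescaled to be the identity at $1$, after which it preserves these functionals. So up to isomorphism a representation is just a functor $\CP\to\Vect$ with $F(1)=\R$. The same applies to functors defined on $\Aff$.

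Let $H_n$ be the space of Hermitian $n\times n$ matrices with $u=\tr$, and let $H:\CP\to\Aff$ send $n$ to $H_n$ and each channel to itself. A \emph{quasi-POVM} is a finite family $E_i\in H_n$ with sum $I$. It is \emph{IC} if it spans $H_n$ and \emph{minimal IC} if it is a basis. Through $\rho\mapsto(\tr(\rho E_i))_i$, minimal IC quasi-POVMs are exactly the isomorphisms $H_n\to\R^{n^2}$ in $\Aff$. The embedding $Q$ of \cite{wetering} is $H$ written in such coordinates.

For a vector space $V$ let $V^+=\R\oplus V$, with $u$ the first coordinate, and for a linear map $L$ let $L^+=1\oplus L$. Every object of $\Aff$ is isomorphic to some $V^+$, and is therefore a retract of every object of larger dimension. We identify $H_n$ with $(H_n^0)^+$, where $H_n^0$ is the space of traceless matrices and $(1,0)$ is the maximally mixed state $\omega_n=I/n$.

\section{Factoring through the minimal embedding}\label{sec:factor}
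For $0<t\leq1$ consider the depolarising channel $D_t(\rho)=t\rho+(1-t)\tr(\rho)\omega_n$. We have $D_t=(t\,\id)^+$, so $D_sD_t=D_{st}$ and $D_t$ is invertible in $\Aff$. For $t<1$ and $n>1$ its inverse is not a channel. Nevertheless no representation can make it singular.

\begin{lemma}\label{lem:inv}
For every functor $F:\CP\to\Vect$ and every $0<t\leq1$, the map $F(D_t)$ is invertible.
\end{lemma}
\begin{proof}
We use the partial swap $U_\theta=e^{i\theta S}=\cos\theta\,I+i\sin\theta\,S$ of \cite{scarani}, where $S$ swaps the factors of $\C^n\otimes\C^n$. Both $\tr_2(S(\rho\otimes\omega_n))$ and $\tr_2((\rho\otimes\omega_n)S)$ equal $\rho/n$, so the cross terms cancel and
\[\tr_2\big(U_\theta(\rho\otimes\omega_n)U_\theta^\dagger\big)=D_{\cos^2\theta}(\rho).\]
Let $A$, $P$ and $B$ be the images under $F$ of the partial trace, of conjugation by $U_1$, and of $\rho\mapsto\rho\otimes\omega_n$. Then $P$ is invertible and $F(D_{\cos^2j})=AP^jB$ for all integers $j\geq0$. With $N=\dim F(n)$, taking exterior powers gives
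\[a_j:=\det F(D_{\cos^2j})=(\Lambda^NA)(\Lambda^NP)^j(\Lambda^NB).\]
Since $\Lambda^NP$ is invertible, the Cayley--Hamilton theorem writes the identity as a linear combination of its positive powers. So $a_0=1$ is a linear combination of the $a_j$ with $j\geq1$, and one of these is nonzero. For that $j$ the number $s=\cos^2j$ lies strictly between $0$ and $1$, and $F(D_s)$ is invertible. Given $t$, choose $l$ with $s^l\leq t$. Then $F(D_t)F(D_{s^l/t})=F(D_s)^l$ is invertible, and hence so is $F(D_t)$.
\end{proof}

Let $f:H_n\to H_m$ be any morphism of $\Aff$. As $t\to0$ the Choi matrix of $D_tf$ tends to a positive multiple of the identity, so $D_tf$ is a channel for all small $t$. This is the structural physical approximation of \cite{horodecki}. Note that a single $t$ works for all $f$ in a bounded set.

\begin{theorem}\label{thm:ext}
\begin{enumerate}
\item For every functor $F:\CP\to\Vect$ there is a functor $G:\Aff\to\Vect$ with $G\circ H=F$.
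\item If $G,G':\Aff^\ell\to\Vect$ are functors of $\ell$ variables, every natural transformation $G\circ H^\ell\Rightarrow G'\circ H^\ell$ extends uniquely to one $G\Rightarrow G'$.
\end{enumerate}
In particular, every representation is isomorphic to $G\circ Q$ for a functor $G:\QS\to\QS$ that is unique up to isomorphism.
\end{theorem}
\begin{proof}
For $f:H_n\to H_m$ choose $t$ such that $D_tf$ is a channel, and set
\begin{equation}\label{eq:ext}
G(f)=F(D_t)^{-1}F(D_tf).
\end{equation}
Replacing $t$ by $s\leq t$ multiplies both $F(D_t)$ and $F(D_tf)$ on the left by $F(D_{s/t})$, so the choice does not matter. Taking $t=1$ shows that $G$ agrees with $F$ on channels. Given also $g:H_m\to H_l$, choose $s$ such that $h=D_sgD_t^{-1}$ is a channel. Then $D_sg=hD_t$ and $D_sgf=hD_tf$ are channels, and
\[G(g)G(f)=F(D_s)^{-1}F(h)F(D_t)F(D_t)^{-1}F(D_tf)=F(D_s)^{-1}F(D_sgf)=G(gf).\]
For a general object $X$ choose $i_X:X\to H_n$ and $r_X:H_n\to X$ with $r_Xi_X=\id$, taking identities when $X=H_n$. Let $G(X)$ be the image of the idempotent $G(i_Xr_X)$, and for $f:X\to Y$ let $G(f)$ be the restriction of $G(i_Yfr_X)$. This defines the required functor.

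Now let $\eta$ be natural with respect to channels. It is then natural with respect to their inverses in $\Aff$, and so with respect to every $f=D_t^{-1}(D_tf)$ between the $H_n$, in each variable. For a tuple of objects $X$, naturality forces $\eta_X=G'(r_X)\,\eta\,G(i_X)$. This formula does define a natural transformation, because
\[\eta_YG(f)=G'(r_Y)\,\eta\,G(i_Yfr_X)G(i_X)=G'(fr_X)\,\eta\,G(i_X)=G'(f)\eta_X.\]
By uniqueness, the extension of an isomorphism is an isomorphism. The last claim follows since $Q\cong H$.
\end{proof}

We call $G$ the \emph{extension} of $F$. As a first application, the dichotomy of \cite{wetering} holds without convexity.

\begin{corollary}\label{cor:dich}
If a representation is nontrivial, then it is faithful, and its extension is injective on the points of every object.
\end{corollary}
\begin{proof}
Suppose $G(x)=G(y)$ for distinct points $x,y$ of $X$. They belong to a basis of points, so for any states $\rho,\rho'\in H_n$ there is a morphism $f$ with $fx=\rho$ and $fy=\rho'$. Then $F(\rho)=F(\rho')$, and $F$ is trivial. So a nontrivial $F$ separates points, and in particular states. Distinct channels differ on some state, so $F$ separates channels too.
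\end{proof}

\noindent\textbf{Note:} This fails for the category of stochastic matrices. Send $n$ to the set of nonempty subsets of $\{1,\dots,n\}$, and a matrix $A$ to the deterministic map $S\mapsto\{i: A_{ij}>0\text{ for some }j\in S\}$. This functor remembers exactly the support of a distribution, so it is neither trivial nor faithful.

\section{Counting outcomes}\label{sec:count}
We recall the cross effects of \cite{eml}. Let $G$ be a functor from $\Aff$ to finite-dimensional real or complex vector spaces. On $V_1\oplus\dots\oplus V_j$ let $p_i$ be the projection that kills $V_i$ and fixes the other summands.

\begin{definition}
The $j$th \emph{cross effect} of $G$ is
\[C_j(V_1,\dots,V_j)=\bigcap_{i=1}^j\ker G(p_i^+)\ \subseteq\ G\big((V_1\oplus\dots\oplus V_j)^+\big).\]
It is a functor of the $V_i$. We set $C_0=G(\R)$ and $c_j=\dim C_j(\R,\dots,\R)$.
\end{definition}

The $G(p_i^+)$ are commuting idempotents. Consider the joint eigenspace on which those with $i\in S$ vanish and the others act as the identity. The inclusion of $\bigoplus_{i\in S}V_i$ and the projection onto it identify this eigenspace with the cross effect of $(V_i)_{i\in S}$. Therefore
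\begin{equation}\label{eq:cross}
G\big((V_1\oplus\dots\oplus V_j)^+\big)\cong\bigoplus_{S\subseteq\{1,\dots,j\}}C_{|S|}\big((V_i)_{i\in S}\big),
\qquad
\dim G(X)=\sum_{j\geq0}c_j\binom{\dim X-1}{j}.
\end{equation}

\begin{lemma}\label{lem:top}
Suppose $c_j=0$ for all $j>k$. Then $C_j=0$ for all $j>k$, and $C_k$ is an additive functor of each variable.
\end{lemma}
\begin{proof}
Split each $V_i$ into lines and apply \eqref{eq:cross} to the collection of all these lines. Then $C_j(V_1,\dots,V_j)$ is the sum of the summands for which $S$ contains a line from every $V_i$. For $j>k$ these vanish. For $j=k$ only those with exactly one line from every $V_i$ remain. So $C_k$ preserves direct sums in each variable, and a functor that does so also preserves sums of linear maps.
\end{proof}

Now let $G$ extend a representation. For $v\in V$ let $L_v:\R\to V$ send $1$ to $v$, and let $\iota_v=(1,v)$ be the corresponding point of $V^+$. The vector $\xi=G(\iota_1)-G(\iota_0)$ lies in $C_1(\R)$, and applying $G(L_v^+)$ to it gives
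\begin{equation}\label{eq:points}
G(\iota_v)=G(\iota_0)+C_1(L_v)\xi.
\end{equation}

\begin{theorem}\label{thm:gap}
A nontrivial representation has $N(n)\geq n^2$ for all $n$. If $N(n)<2n^2-1$ for infinitely many $n$, then it is naturally isomorphic to $Q$.
\end{theorem}
\begin{proof}
By \eqref{eq:cross} we have $N(n)=\sum_jc_j\binom{n^2-1}{j}$ with $c_0=1$. Corollary~\ref{cor:dich} gives $\xi\neq0$, so $c_1\geq1$ and $N(n)\geq n^2$.

The second hypothesis forces $c_1=1$ and $c_j=0$ for $j\geq2$. Then $\dim G(X)=\dim X$, and $C_1$ is additive by Lemma~\ref{lem:top}. As $C_1(\R)$ is a line, $t\mapsto C_1(t\,\id)$ is a ring endomorphism of $\R$, and hence the identity. So $v\mapsto C_1(L_v)\xi$ is linear. By \eqref{eq:points} the action of $G$ on points is affine, and it extends to a linear map $X\to G(X)$ that is natural in $X$. This map preserves the functionals and is injective on points, so it is injective. By dimension it is an isomorphism.
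\end{proof}

Having $n^2$ outcomes therefore already implies convexity for a nontrivial representation. We will see in Section~\ref{sec:convex} that the value $2n^2-1$ is attained.

\section{Preserving tensor products}\label{sec:tensor}
\begin{definition}
A representation is \emph{strong monoidal} when it is equipped with natural isomorphisms $\mu_{n,m}:F(n)\otimes F(m)\to F(nm)$ such that $\mu_{nm,l}(\mu_{n,m}\otimes\id)=\mu_{n,ml}(\id\otimes\mu_{m,l})$ and $\mu_{1,n}=\mu_{n,1}=\id$. It is \emph{symmetric} when $\mu$ intertwines the swaps. A natural isomorphism is \emph{monoidal} when it intertwines the maps $\mu$.
\end{definition}

The powers $Q^{\otimes k}$ are symmetric strong monoidal. To get further examples, let $\sigma:\R\to\C$ be a field embedding. The only real-valued one is the inclusion, and we call the others \emph{wild}. Their existence follows from the axiom of choice.

\begin{definition}
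Let $W_\sigma:\QS\to\Aff$ send $d$ to the space of Hermitian $d\times d$ matrices, with $u$ the sum of all entries, and send $A$ to the map $Y\mapsto\sigma(A)Y\sigma(A)^\dagger$, where $\sigma$ is applied entrywise. We set $Q_\sigma=W_\sigma\circ Q$.
\end{definition}

The Kronecker product makes $W_\sigma$ and $Q_\sigma$ symmetric strong monoidal, and transposition gives $W_\sigma\cong W_{\bar\sigma}$. The construction is an extension of scalars followed by Ferrand's norm functor for $\C/\R$ \cite{ferrand}. In categorical quantum mechanics the latter appears as doubling \cite{selinger}, and Galois-theoretic variants are studied in \cite{hefford}. What we add is that there are no other building blocks.

\begin{theorem}\label{thm:mon}
Every strong monoidal representation is naturally isomorphic to $Q^{\otimes a}\otimes Q_{\sigma_1}\otimes\dots\otimes Q_{\sigma_b}$ with $a,b\geq0$ and all $\sigma_j$ wild. The numbers $a,b$ are unique, and the $\sigma_j$ are unique up to order and complex conjugation.
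\end{theorem}
\begin{proof}
See Appendix~\ref{app:mon}.
\end{proof}

For the inclusion $\mathrm{inc}:\R\to\C$ the functor $Q_{\mathrm{inc}}$ is isomorphic to $Q\otimes Q$. The two are told apart by their monoidal structures.

\begin{theorem}\label{thm:sym}
Every symmetric strong monoidal representation is monoidally isomorphic to $Q^{\otimes a}\otimes Q_{\sigma_1}\otimes\dots\otimes Q_{\sigma_b}$, where the $\sigma_j$ are now arbitrary embeddings. Two such products are monoidally isomorphic if and only if they have the same $a$ and the same $\sigma_j$ up to order and complex conjugation.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:sym}.
\end{proof}

Very mild conditions exclude the wild factors.

\begin{corollary}\label{cor:copies}
A strong monoidal representation $F$ has $N(n)=n^{2k}$ for some integer $k\geq0$.
\begin{enumerate}
\item Let $\rho_t=\mathrm{diag}(t,1-t)$. If $t\mapsto F(\rho_t)$ is bounded or measurable on $[0,1]$, then $F\cong Q^{\otimes k}$. That is, there are minimal IC quasi-POVMs $\{E^{(n)}_i\}$ on $(\C^n)^{\otimes k}$, with dual bases $\{B^{(n)}_j\}$, such that
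\[F(\Phi:n\to m)_{ij}=\tr\big(E_i^{(m)}\,\Phi^{\otimes k}(B_j^{(n)})\big).\]
\item If $F$ is nontrivial and $F(t\rho+(1-t)\rho')=tF(\rho)+(1-t)F(\rho')$ for some states $\rho\neq\rho'$ and some $0<t<1$, then $F\cong Q$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $k=a+2b$ in Theorem~\ref{thm:mon}. The complexification of $F$ is isomorphic to $\Phi\mapsto\tau_1(Q(\Phi))\otimes\dots\otimes\tau_k(Q(\Phi))$, where the list $\tau$ consists of $a$ inclusions and all the $\sigma_j$ and $\bar\sigma_j$. For distinct states with $x=Q(\rho)$ and $y=Q(\rho')$, the mixture $t\rho+(1-t)\rho'$ is sent to
\[\bigotimes_{i=1}^k\big(\tau_i(t)\,\tau_i(x)+\tau_i(1-t)\,\tau_i(y)\big).\]
The vectors $\tau_i(x)$ and $\tau_i(y)$ are linearly independent and their entries sum to $1$. Marginalising over all factors but the $i$th shows that $\tau_i(t)$ is a fixed linear function of this tensor. In the first case, $\tau_i$ is thus an additive function that is bounded or measurable on $[0,1]$. Such a function is linear, so $\tau_i$ is the inclusion and $b=0$.

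If $k\geq2$, the term $\tau_1(x)\otimes\tau_2(y)\otimes\dots\otimes\tau_k(y)$ has a nonzero coefficient in this tensor, and coefficient zero in the mixture of the images of $\rho$ and $\rho'$. So in the second case $k\leq1$, and nontriviality gives $a=1$ and $b=0$.
\end{proof}

\section{Preserving adjoints}\label{sec:adjoint}
The Hilbert--Schmidt adjoint of a channel is again a channel exactly when the channel is unital. We use the notion of dagger preservation from \cite{wetering}.

\begin{definition}
A representation is \emph{dagger preserving} if $F(\Phi^\dagger)=F(\Phi)^T$ for all unital channels $\Phi$. It is \emph{bounded}, respectively \emph{polynomial}, if for all $n,m$ the entries of $F(\Phi)$ are bounded, respectively polynomial, functions of the channel $\Phi:n\to m$.
\end{definition}

Since columns sum to $1$, being bounded is the same as having bounded negativity for each $n$ and $m$.

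\begin{theorem}\label{thm:dag}
For a representation $F$ the following are equivalent.
\begin{enumerate}
\item $F$ is naturally isomorphic to a dagger preserving representation.
\item $F$ is bounded.
\item $F$ is polynomial.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:dag}.
\end{proof}

In particular every continuous representation is polynomial. Combining the theorem with Corollary~\ref{cor:copies} gives a characterisation whose hypotheses are purely compositional.

\begin{corollary}
Up to natural isomorphism, the strong monoidal dagger preserving representations are exactly the $Q^{\otimes k}$ with $k\geq0$.
\end{corollary}

\section{Preserving mixtures}\label{sec:convex}
We return to the setting of \cite{wetering}, in which representations are convex but not necessarily monoidal. Channels preserve traceless matrices, so $n\mapsto H_n^0$ is a functor $H^0:\CP\to\Vect$. It vanishes at $1$, which means that it can be added to any representation as a direct summand.

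\begin{theorem}\label{thm:convex}
Every convex representation is naturally isomorphic to exactly one of the representations
\[H\oplus(H^0)^{\oplus s}\qquad\text{and}\qquad\R\oplus(H^0)^{\oplus s}\qquad(s\geq0).\]
Those of the first kind are faithful, and those of the second kind are trivial.
\end{theorem}
\begin{proof}
By \eqref{eq:ext}, with a common $t$, the extension $G$ preserves convex combinations, and hence all affine combinations. For $j\geq2$ we have $\id=p_1^++p_2^+-p_1^+p_2^+$, so $C_j=0$. From $(tL)^+=tL^++(1-t)0^+$ we get $C_1(tL)=tC_1(L)$. Thus $C_1$ is a linear functor, and with $M=C_1(\R)$ the map $z\otimes v\mapsto C_1(L_v)z$ is a natural isomorphism $M\otimes V\cong C_1(V)$. Hence $G(V^+)=\R\oplus(M\otimes V)$.

Any morphism $V^+\to W^+$ has the form $f(\lambda,v)=(\lambda,Lv+\lambda b)$, that is, $f=L^++\iota_bu-\iota_0u$. By \eqref{eq:points},
\[G(f)(\lambda,w)=\big(\lambda,\ (\id\otimes L)w+\lambda\,\xi\otimes b\big).\]
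If $\xi\neq0$, a basis of $M$ containing $\xi$ gives the first form. If $\xi=0$, any basis gives the second. Faithfulness distinguishes the two forms, and $N(2)$ determines $s$.
\end{proof}

A convex representation acts on states as $F(\rho)_i=\tr(\rho E_i^{(n)})$ for a family of quasi-POVMs, called its \emph{associated} family \cite{wetering}.

\begin{corollary}
A family of IC quasi-POVMs is associated to a convex representation if and only if there is an $s\geq0$ such that the $n$th one has $n^2+s(n^2-1)$ elements for every $n$.
\end{corollary}
\begin{proof}
Necessity follows from Theorem~\ref{thm:convex}. Conversely, the $n$th quasi-POVM defines an injective morphism $H_n\to\R^{N(n)}$ of $\Aff$. Its image has a complement inside $\ker u$, of dimension $s(n^2-1)$. So it extends to an isomorphism $H_n\oplus(H_n^0)^{\oplus s}\to\R^{N(n)}$, and we transport the functor along these isomorphisms.
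\end{proof}

Nonminimal faithful convex representations therefore exist, which answers the question of \cite{wetering}. This is consistent with \cite{schmid,wagner}, where the representation must also be defined on effects.

Such representations can even be positive and dagger preserving. Let $N=2n^2-1$, choose an isometry $O$ from $H_n^0\oplus H_n^0$ onto $\ker u\subset\R^N$, and use the coordinates
\[(\lambda\omega_n+v,\ w)\ \mapsto\ \tfrac{\lambda}{N}(1,\dots,1)+\epsilon\,O(v,w).\]
For small $\epsilon>0$ all states become probability distributions. A unital channel $L^+$ acts as $1\oplus L\oplus L$ on an orthogonal decomposition of $\R^N$, so adjoints become transposes. The associated POVMs are not minimal, and so are not generalised SIC-POVMs. The equivalence between dagger preservation and generalised SIC-POVMs in the final corollary of \cite{wetering} thus needs minimality as a hypothesis.

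\appendix

\section{Proof of Theorem \ref{thm:mon}}\label{app:mon}
We first work over $\C$. For an embedding $\sigma$ let $X^\sigma=\C\otimes_\R X$, where $\R$ acts on $\C$ through $\sigma$. For a list $\sigma=(\sigma_1,\dots,\sigma_k)$ define a functor on $\Aff$ by
\[T_\sigma(X)=X^{\sigma_1}\otimes_\C\dots\otimes_\C X^{\sigma_k}.\]
In coordinates it sends $A$ to $\sigma_1(A)\otimes\dots\otimes\sigma_k(A)$. The complexification of $W_{\sigma_1}$ is $T_{(\sigma_1,\bar\sigma_1)}$.

\begin{lemma}\label{lem:hom}
Let $\sigma,\tau$ be lists of length $k$. The space of natural transformations $T_\sigma\Rightarrow T_\tau$ has as a basis the maps $x_1\otimes\dots\otimes x_k\mapsto x_{\pi(1)}\otimes\dots\otimes x_{\pi(k)}$, where $\pi$ runs over the permutations with $\tau_l=\sigma_{\pi(l)}$ for all $l$.
\end{lemma}
\begin{proof}
These maps are natural. They are linearly independent, as one sees by evaluating at $e_1\otimes\dots\otimes e_k$, where $e_1,\dots,e_k$ is a basis of points of $\R^k$. Given a natural $\eta$, write
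\[\eta(e_1\otimes\dots\otimes e_k)=\sum_\alpha w_\alpha\,e_{\alpha(1)}\otimes\dots\otimes e_{\alpha(k)},\]
where $\alpha$ runs over all maps from $\{1,\dots,k\}$ to itself. By naturality the same formula holds with arbitrary points $x_1,\dots,x_k$ of any object in place of the $e_i$. This determines $\eta$, since points span.

Fix $\alpha$ and some $i$ in its image. In $\R^{k+1}$ take $x_i=te_i+(1-t)e_{k+1}$, and $x_j=e_j$ for $j\neq i$. We compute the coefficient of $e_{\alpha(1)}\otimes\dots\otimes e_{\alpha(k)}$ in $\eta(x_1\otimes\dots\otimes x_k)$ once from the formula and once from the linearity of $\eta$. This gives
\[w_\alpha\prod_{l:\,\alpha(l)=i}\tau_l(t)=w_\alpha\,\sigma_i(t)\qquad\text{for all }t\in\R.\]
If $w_\alpha\neq0$, taking $t=2$ shows that $i$ has exactly one preimage. So $\alpha$ is a permutation, and $\tau_l=\sigma_{\alpha(l)}$ for all $l$.
\end{proof}

We will use the Krull--Schmidt theorem \cite{krause}: in an abelian category that is linear over a field, an object with finite-dimensional endomorphism algebra is a finite direct sum of indecomposables, unique up to order and isomorphism. Hence, if a functor $T$ has a finite-dimensional endomorphism algebra and $G^{\oplus s}\cong T^{\oplus s}$ for some $s\geq1$, then $G\cong T$.

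\begin{lemma}\label{lem:complex}
Let $G$ be a functor from $\Aff$ to finite-dimensional complex vector spaces with $G(\R)=\C$, and suppose there is a natural isomorphism $\mu:G(X)\otimes G(Y)\to G(X\otimes Y)$. Then $G\cong T_\sigma$ for some list $\sigma$.
\end{lemma}
\begin{proof}
\emph{Step 1: there is a highest cross effect.} Let $g=\dim G(\R^2)$. Applying \eqref{eq:cross} to $(\R^2)^{\otimes l}$ gives $c_j\binom{2^l-1}{j}\leq g^l$ for all $l$. Letting $l\to\infty$ shows that $c_j=0$ whenever $2^j>g$. Let $k$ be the largest index with $c_k\neq0$. If $k=0$, then every $G(u)$ is an isomorphism and $G$ is constant, which is the case of the empty list. So assume $k\geq1$. Put $Z=(\R^k)^+$ and $M=C_k(\R,\dots,\R)\subseteq G(Z)$.

\emph{Step 2: the highest cross effect determines $G$.} We have $Z\otimes X=X\oplus X^{\oplus k}$, where $u$ is that of the first summand. Consider the morphism
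\[q_X=u\oplus\id:\ Z\otimes X\to(X^{\oplus k})^+.\]
It is natural in $X$, and for every linear $L:\R^k\to\R^k$ it satisfies $q_X(L^+\otimes\id_X)=(L\otimes\id_X)^+q_X$. By naturality, $\mu$ maps $M\otimes G(X)$ isomorphically onto
\[K(X)=\bigcap_{i=1}^k\ker G(p_i^+\otimes\id_X),\]
and $G(q_X)$ maps $K(X)$ into $C_k(X,\dots,X)$.

This last map is bijective. Indeed, choose an isomorphism of the first summand $X$ with some $V^+$. Then $Z\otimes X=(V\oplus X^{\oplus k})^+$, and $q_X$ is the projection that discards $V$. By \eqref{eq:cross},
\[K(X)\cong C_k(X,\dots,X)\oplus C_{k+1}(V,X,\dots,X).\]
The map $G(q_X)$ is an isomorphism on the first summand, and the second vanishes by Lemma~\ref{lem:top}. We obtain an isomorphism
\[\theta_X=G(q_X)\mu:\ M\otimes G(X)\to C_k(X,\dots,X)\]
that is natural for $X$ in $\Aff$.

\emph{Step 3: the action of scalars.} For $t\in\R$ let $\phi_i(t)$ and $\psi_i(t)$ be the operators on $M$ and on $C_k(X,\dots,X)$ induced by multiplying the $i$th argument by $t$. Taking $L$ diagonal in Step 2 shows that $\theta_X(\phi_i(t)\otimes\id)=\psi_i(t)\theta_X$. Each $\phi_i$ is a ring homomorphism, because $C_k$ is additive in each variable. All the $\phi_i(t)$ commute, so they have a common eigenvector, and its eigenvalues define embeddings $\sigma_i:\R\to\C$. Let $M_\sigma\neq0$ be the corresponding joint eigenspace of the $\phi_i(t)$, and $E(X)$ that of the $\psi_i(t)$. Then $\theta_X$ restricts to a natural isomorphism $M_\sigma\otimes G(X)\cong E(X)$.

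On the other hand, for $z\in M_\sigma$ the vector $C_k(L_{x_1},\dots,L_{x_k})z$ lies in $E(X)$. It is additive in each $x_i$, and is multiplied by $\sigma_i(t)$ when $x_i$ is multiplied by $t$. This defines a natural map $M_\sigma\otimes T_\sigma(X)\to E(X)$. If $(e_a)$ is a basis of $X$, additivity says that the maps $C_k(L_{e_{a_1}},\dots,L_{e_{a_k}})$ present $C_k(X,\dots,X)$ as a direct sum of copies of $M$. On each copy $\psi_i$ acts as $\phi_i$. So $E(X)$ is the corresponding sum of copies of $M_\sigma$, and our map is bijective.

Thus $G^{\oplus s}\cong T_\sigma^{\oplus s}$ with $s=\dim M_\sigma$. By Lemma~\ref{lem:hom} and Krull--Schmidt, $G\cong T_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mon}]
Let $G$ extend $F$. Since $H_n\otimes H_m=H_{nm}$, Theorem~\ref{thm:ext} with $\ell=2$ extends $\mu$ to a natural isomorphism $G(X)\otimes G(Y)\to G(X\otimes Y)$. By Lemma~\ref{lem:complex} the complexification $G_\C$ is isomorphic to some $T_\tau$. It is also isomorphic to its own complex conjugate, so $T_\tau\cong T_{\bar\tau}$, and by Lemma~\ref{lem:hom} the list $\bar\tau$ is a rearrangement of $\tau$. Hence $\tau$ consists of $a$ inclusions and $b$ pairs $\sigma_j,\bar\sigma_j$ of wild embeddings.

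The real functor $G'(X)=X^{\otimes a}\otimes W_{\sigma_1}(X)\otimes\dots\otimes W_{\sigma_b}(X)$ also has complexification $T_\tau$. In particular its endomorphism algebra is finite-dimensional. Forgetting the complex structure gives $G^{\oplus2}\cong G'^{\oplus2}$, and so $G\cong G'$. Composing with $H$ proves existence.

An isomorphism between two such products extends to $\Aff$ by Theorem~\ref{thm:ext}, and complexifies to some $T_\tau\cong T_{\tau'}$. The lists have equal length by dimension, and they agree up to order by Lemma~\ref{lem:hom}. This proves uniqueness.
\end{proof}

\section{Proof of Theorem \ref{thm:sym}}\label{app:sym}
Reordering tensor factors gives $T_\sigma$ a standard symmetric monoidal structure $\mu^0$. The following lemma reduces to the uniqueness of symmetric fibre functors for a finite group \cite{deligne}. We give a direct proof using the twisted coalgebra of \cite{movshev}.

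\begin{lemma}\label{lem:twist}
Every symmetric strong monoidal structure $\mu$ on $T_\sigma$ is monoidally isomorphic to $\mu^0$. The monoidal isomorphisms $(T_\sigma,\mu^0)\to(T_\tau,\mu^0)$ are exactly the permutations of Lemma~\ref{lem:hom}.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:hom} the endomorphisms of $T_\sigma$ form the group algebra $\C[\Gamma]$ of a finite group $\Gamma$ of permutations. Applying the lemma in one variable at a time, the endomorphisms of $(X,Y)\mapsto T_\sigma(X)\otimes T_\sigma(Y)$ form $\C[\Gamma]\otimes\C[\Gamma]$, and likewise for three variables. So $\mu=\mu^0J$ for an invertible $J\in\C[\Gamma]\otimes\C[\Gamma]$.

Define linear maps by $\Delta(\gamma)=\gamma\otimes\gamma$ and $\varepsilon(\gamma)=1$ for $\gamma\in\Gamma$. Every $x\in\C[\Gamma]$ satisfies $x\mu^0=\mu^0\Delta(x)$, and acts on $T_\sigma(\R)$ as $\varepsilon(x)$. The associativity, unit and symmetry conditions for $\mu$ therefore say that
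\[(\Delta\otimes\id)(J)\,(J\otimes1)=(\id\otimes\Delta)(J)\,(1\otimes J),\qquad(\varepsilon\otimes\id)(J)=(\id\otimes\varepsilon)(J)=1,\]
and that $J$ is invariant under the swap. Hence $x\mapsto\Delta(x)J$ is a coassociative, cocommutative comultiplication on $\C[\Gamma]$ with counit $\varepsilon$. Its dual is a finite-dimensional commutative unital complex algebra, which has a character. That character is an element $x\in\C[\Gamma]$ with
\[\Delta(x)J=x\otimes x,\qquad\varepsilon(x)=1.\]
These equations say that $x$ is a monoidal transformation $(T_\sigma,\mu)\to(T_\sigma,\mu^0)$.

It remains to show that $x$ is invertible. Each $\gamma x$ solves the same equations, so it is a character too. If $\gamma x=x$, then $(\gamma\otimes1)\Delta(x)J=x\otimes x=\Delta(x)J$, and so $(\gamma\otimes1)\Delta(x)=\Delta(x)$. As $\Delta(x)$ is nonzero and supported on the diagonal of $\Gamma\times\Gamma$, this forces $\gamma=1$. The $\gamma x$ are thus distinct characters, and therefore linearly independent. So $\C[\Gamma]x=\C[\Gamma]$, and $x$ is invertible.

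For the second claim, a nonzero $\sum_\pi w_\pi\pi$ intertwines the standard structures exactly when $\sum_\pi w_\pi\,\pi\otimes\pi=\sum_{\pi,\pi'}w_\pi w_{\pi'}\,\pi\otimes\pi'$. This holds exactly when one coefficient is $1$ and the others are $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Extend $F$ and $\mu$ to $\Aff$ as before. The associativity, unit and symmetry conditions persist, by the uniqueness in Theorem~\ref{thm:ext}. By Lemmas~\ref{lem:complex} and~\ref{lem:twist} we may identify $G_\C$ monoidally with some $(T_\tau,\mu^0)$. Then $G$ is the fixed part of an antilinear monoidal natural involution $\kappa$ of $T_\tau$.

Conjugating coordinates is an antilinear monoidal isomorphism $c:T_\tau\to T_{\bar\tau}$. By Lemma~\ref{lem:twist}, $\kappa c^{-1}$ is a permutation $\pi$ with $\tau_l=\bar\tau_{\pi(l)}$, and $\kappa^2=\id$ gives $\pi^2=\id$. So $(T_\tau,\kappa)$ splits monoidally as a tensor product over the orbits of $\pi$. If $\pi$ fixes $l$, then $\tau_l$ is the inclusion, and the fixed part of that factor is $X$. For an orbit $\{l,\pi(l)\}$, the factor at $X=\R^d$ consists of the complex $d\times d$ matrices. A morphism $A$ acts on it as $Y\mapsto\tau_l(A)Y\tau_l(A)^\dagger$, and $\kappa$ acts as $Y\mapsto Y^\dagger$. Its fixed part is $W_{\tau_l}$. This proves existence.

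A monoidal isomorphism between two such products extends to $\Aff$. By Lemma~\ref{lem:twist} it complexifies to a permutation, which matches the embeddings and intertwines the two involutions $\pi$. It therefore matches fixed points with fixed points, and orbits labelled $\{\sigma,\bar\sigma\}$ with orbits carrying the same labels. Conversely, reordering the factors and replacing $W_\sigma$ by $W_{\bar\sigma}$ are monoidal isomorphisms.
\end{proof}

\section{Proof of Theorem \ref{thm:dag}}\label{app:dag}
Let $G$ extend $F$, and write $G^+(V)=G(V^+)$. We call the functor $G^+:\Vect\to\Vect$ \emph{polynomial} if $L\mapsto G^+(L)$ is a polynomial map on every space of linear maps.

\begin{lemma}\label{lem:poly}
If $F$ is bounded or dagger preserving, then $G^+$ is polynomial.
\end{lemma}
\begin{proof}
We use the classical device of conjugating shears by dilations. Fix an orthogonal decomposition $H_n^0=V\oplus W$. For a linear map $f:V\to W$ and $t>0$ define
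\[x_f(v,w)=(v,w+fv),\qquad h_t(v,w)=(v,tw),\qquad P(f)=G^+(x_f).\]
Then $P(f+f')=P(f)P(f')$ and $G^+(h_t)P(f)G^+(h_t)^{-1}=P(tf)$. So the invertible matrix $P(f)$ is similar to each of its positive powers. Its finite spectrum is then closed under taking powers, and so consists of roots of unity. Taking the power to be a common multiple of their orders shows that $P(f)$ is unipotent. Thus $\nu(f)=\log P(f)$ is given by a finite series. It is additive in $f$, because the $P(f)$ commute. We claim that $\nu$ is linear.

Suppose $F$ is bounded. By \eqref{eq:ext}, with one $t$ for all $x_f^+$ with $\|f\|\leq1$, the maps $P$ and $\nu$ are bounded on the unit ball. An additive map with this property is linear.

Suppose $F$ is dagger preserving. For small $s$ the maps $D_s$ and $D_sh_t^+$ are commuting self-adjoint unital channels. Their images are commuting symmetric matrices, so $G^+(h_t)$ is symmetric by \eqref{eq:ext}. The $G^+(h_t)$ commute, so they are diagonal in a common real basis, with entries $\lambda_a(t)=\lambda_a(\sqrt t)^2>0$. In this basis
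\[\nu(tf)_{ab}=\frac{\lambda_a(t)}{\lambda_b(t)}\,\nu(f)_{ab}.\]
If $\nu(f)_{ab}\neq0$, then $\lambda_a/\lambda_b$ is a positive additive function on $(0,\infty)$ with value $1$ at $1$. It is therefore increasing, and equal to $t$. So $\nu(tf)=t\nu(f)$ for $t>0$, and $\nu$ is linear in this case too.

As $\nu(f)$ is nilpotent, $P(f)=\exp\nu(f)$ is polynomial in $f$. The map $f$ is the composite of the inclusion of $V$, the shear $x_f$ and the projection onto $W$, so $G^+(f)$ is polynomial in $f$ as well. Any two vector spaces are retracts of such $V$ and $W$ when $n$ is large, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dag}]
Assume (1) or (2). Then $G^+$ is polynomial by Lemma~\ref{lem:poly}, since this property is invariant under natural isomorphism. A morphism $(\lambda,v)\mapsto(\lambda,Lv+\lambda b)$ from $V^+$ to $W^+$ is the fixed morphism $V^+\to(V\oplus\R)^+$, $(\lambda,v)\mapsto(\lambda,v,\lambda)$, followed by $[L\ \ b]^+$. Its image under $G$ is therefore polynomial in $(L,b)$, which gives (3). By compactness of the set of channels $n\to m$, (3) implies (2).

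It remains to derive (1) from (2). We use the structure of polynomial functors in characteristic zero \cite[Chapter~I, Appendix~A]{macdonald}: there are finite-dimensional real representations $M_j$ of the symmetric groups $S_j$ and a natural isomorphism
\[G^+(V)\cong\bigoplus_{j\geq0}(M_j\otimes V^{\otimes j})^{S_j},\]
with finitely many nonzero summands for each $V$. Give each $M_j$ an invariant inner product, give $V=H_n^0$ the Hilbert--Schmidt inner product, and declare the summands orthogonal. Then $G^+(L^\dagger)$ is the adjoint of $G^+(L)$ for every $L:V\to V$. A unital channel has the form $L^+$, with adjoint $(L^\dagger)^+$, so $F(\Phi^\dagger)$ is the adjoint of $F(\Phi)$.

Rescale the inner product on $F(n)$ so that the vector representing $F(\tr)$ has length $\sqrt{N(n)}$. This does not change adjoints. There is then an orthonormal basis in which this vector is $(1,\dots,1)$. In these bases all $F(\Phi)$ are quasi-stochastic and adjoints are transposes, which proves (1).
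\end{proof}

\end{document}
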